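# Exact ground states of anisotropic antiferromagnets with single ion and cubic anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical anisotropic antiferromagnets in a field have antiferromagnetic (AF), spin flop (SF), biconical (BC) and paramagnetic (PM) ground states. With cubic anisotropy, their diagram has so far been computed numerically at selected parameters. We solve the problem for arbitrary exchange, single ion and cubic anisotropy.

With increasing field the ground states form a subsequence of AF, BC, SF, BC, SF, PM for negative cubic anisotropy, and of AF, BC, BC, SF, PM for positive cubic anisotropy. Both full sequences occur. Explicit criteria decide where the transitions into the BC state are continuous and locate their tricritical and critical end points. For the parameters studied previously we derive the complete diagram and show that one of the reported triple points does not exist.

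## I. Introduction

An antiferromagnet in a field along its anisotropy axis can order parallel to the field, perpendicular to it, or in both ways at once (Table I). In the corresponding lattice gas the last possibility is a supersolid [1,2]. The way these ground states meet is the starting point for the study of multicritical points at finite temperature.

| State | $z$-components $u,v$ of neighboring spins | Lattice gas |
|---|---|---|
| AF | $u=1,\ v=-1$ | solid |
| BC | $u\ne v$, both spins tilted | supersolid |
| SF | $u=v<1$ | superfluid |
| PM | $u=v=1$ | fluid |

*Table I. The four kinds of ground state.*

With exchange anisotropy $\Delta$ and single ion anisotropy $D$ alone, the ground states are known analytically [1,3]. Bannasch and Selke [4] added a cubic anisotropy $F$. At $\Delta=0.8$ they found numerically the biconical states BC1 ($F<0$) and BC2 ($F>0$), and a reentrant SF region. Dinh and Folk [5] estimated the special points of this diagram numerically and included $D$. For $F\neq0$ their analytic results cover zero field and the continuous SF–PM line. Related work treats weak anisotropy near the spin flop field [6], and isotropically coupled layers with fourfold anisotropy, where asymmetric states and tricritical points also appear [7].

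To our knowledge no solution for general $(\Delta,D,F,H)$ has been given. The obstacle is that several BC states can compete, so a local stability analysis does not identify the ground state. We overcome it by bounding the number of inflection points of the energy as a function of the magnetization. This gives all possible sequences of ground states (Theorem 1), global criteria for continuous transitions (Theorem 2), and the exact form of the diagram of Refs. [4,5] (Theorem 3).

## II. Single ion anisotropy

Consider classical unit spins on a finite connected bipartite lattice with coordination number $z$, with

$$\mathcal H=J\sum_{\langle ij\rangle}\big[\Delta(S_{ix}S_{jx}+S_{iy}S_{jy})+S_{iz}S_{jz}\big]+zJ\sum_i\big(DS_{iz}^2-HS_{iz}\big).\tag{1}$$

We take $J,\Delta,H>0$, in the units of Ref. [5]. The Hamiltonian is a sum of identical bond energies, which a two-sublattice state minimizes simultaneously. It therefore suffices to minimize the energy of one bond. The optimal transverse components are antiparallel, and $u+v\ge0$. We use the variables

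$$s=u+v,\qquad q=1+uv,\qquad R=\sqrt{q^2-s^2}=\sqrt{(1-u^2)(1-v^2)},$$

with $0\le s\le2$ and $s\le q\le q_m=1+s^2/4$. The AF and PM states are the corners $(q,s)=(0,0)$ and $(2,2)$. The SF states form the edge $q=q_m$, and the BC states form the interior.

Measured from the AF state in units of $J$, the bond energy has the form $E=U(q,s)-Hs$. Ground states minimize

$$e(s)-Hs,\qquad e(s)=\min_qU(q,s),\tag{2}$$

so $s$ is nondecreasing in $H$.

For Eq. (1), $U=(1-2D)q-\Delta R+Ds^2$. An interior minimum in $q$ gives $e=s\sqrt{(1-2D)^2-\Delta^2}+Ds^2$. This reproduces the known result that a BC phase requires $D>0$ [1,3].

## III. Cubic anisotropy

We now add $zJF\sum_i(S_{ix}^4+S_{iy}^4+S_{iz}^4)$ with $F\ne0$, keeping $D$ arbitrary. The transverse components then lie along the axes for $F<0$ and along the diagonals for $F>0$ [4]. Up to a constant, each spin has anisotropy energy $Au^2+Bu^4$, where

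$$(A,B)=(D-2F,\ 2F)\ \ \text{for }F<0,\qquad (A,B)=(D-F,\ \tfrac32F)\ \ \text{for }F>0.$$

With $c=1-2D-4F=1-2A-4B$ one finds

$$U=cq-\Delta R+(A+4B)s^2+B(2q^2-4qs^2+s^4).\tag{3}$$

We also write $\delta=c+2B-\Delta$ and $K=1+\Delta+2A$.

### A. Spin flop and biconical states

On the SF edge put $u=v=m$ and $w=m^2$. Then $U=\delta+Kw+2Bw^2$, the quartic familiar from first order magnetization processes [8]. At a given field, $E$ has at most one local minimum on this edge with $0<m<1$. At a stationary point,

$$H=Km+4Bm^3,\qquad E_{\rm SF}=\delta-Kw-6Bw^2,$$
$$E_{\rm PM}-E_{\rm SF}=(1-m)^2\big[K+2B(1+2m+3m^2)\big].\tag{4}$$

In the interior,

$$U_q=c-\Delta q/R+4B(q-s^2),\qquad U_{qq}=4B+\Delta s^2/R^3 .$$

For $0<s<2$, $U_q$ is strictly concave in $q$ and tends to $-\infty$ as $q\to s$. The edge $q=s$ is therefore never optimal. There is at most one interior local minimum $q(s)$, and it has $U_{qq}>0$. Solving $U_q=0$ and $U_s=H$ with $q=ts$ gives the stationary BC states explicitly:

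$$s=\frac t2\pm\frac12\sqrt{t^2+\frac1B\Big(c-\frac{\Delta t}{\sqrt{t^2-1}}\Big)},\qquad H=s\Big[1+(1-q)\Big(4B+\frac\Delta R\Big)\Big].\tag{5}$$

To compare BC and SF states, put $X=q-R$ and $Y=q+R$. Then $0\le X\le Y\le2$ and $XY=s^2$, and the SF edge is $Y=2$. Let $R_m$ be the value of $R$ at $q_m$. Since $(q+q_m)/(R+R_m)=(2+X)/(2-X)$,

$$U(q_m,s)-U(q,s)=(q_m-q)\,G,\qquad G=\delta+BX-\frac{2\Delta X}{2-X}+BY\Big(1-\frac{7X}2\Big).\tag{6}$$

On the SF edge, $G$ becomes the strictly concave function

$$g(w)=G(2w,2)=U_q(q_m,s)=1-2A-12Bw-\Delta\frac{1+w}{1-w}.\tag{7}$$

A *window* is a maximal open interval of $s>0$ on which a BC state lies strictly below the SF state with the same $s$. On a window, $e(s)=U(q(s),s)$ is analytic.

Windows stay away from $s=2$, because $G\to-\infty$ there. The Hessian determinant of $G$ is negative, so $G$ has no interior local maximum. An optimal BC state can therefore tie with the SF state of the same $s$ only at the end of a window.

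**Lemma 1.** *For $F>0$ there is at most one window, and it starts at $s=0$. For $F<0$ there are at most two. If there are two, then $g(1/7)\le0<\delta$ and the first starts at $s=0$. The BC states of the first then have $X<2/7$, and those of the second have $X>2/7$.*

*Proof.* For $B>0$, $U$ is convex in $q$. The window is the set where $g(s^2/4)>0$, and $g$ is decreasing.

For $B<0$, the windows are the image of $\{G>0\}$ under $\sqrt{XY}$. We may drop the condition $X\le Y$, since $G(X,Y)<G(Y,X)$ for $X>Y$. For $X\le2/7$, $G$ is nonincreasing in $Y$, and $G(X,0)$ decreases from $\delta$. For $X\ge2/7$, $G$ is nondecreasing in $Y$, and $G(X,2)$ is concave. Each of the two parts of $\{G>0\}$ is thus connected. They join if $G(2/7,Y)=g(1/7)$ is positive. ∎

We need one more identity. At a stationary BC state $E=U-qU_q-sU_s$. For $F<0$ this reads

$$E=-Ds^2+|B|P,\qquad P=2q^2+3s^2-8qs^2+3s^4.\tag{8}$$

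Here $P/s^2=Y(\frac1{2X}-4+3X)+4-4X+\frac X{2Y}$. Bound the last term below by $X/4$ and evaluate the resulting affine function at $Y=0$ and $Y=2$. This gives $P/s^2\ge\min(4-\frac{15}4X,\ \frac1X-4+\frac94X)$, and hence

$$P>0\ \text{ for }X\le\tfrac3{10},\qquad P\ge s^2/7\ \text{ for }X\le\tfrac27.\tag{9}$$

### B. Stability of the biconical states

A ground state in a window satisfies $e'=H$ and $e''\ge0$. We call the components of $\{e''\ge0\}$ *stable intervals*.

**Lemma 2.** *For $F<0$ each window contains at most one stable interval. For $F>0$ the window contains at most two, and at most one of them does not start at $s=0$. If $F>0$ and $c\le2\Delta$, every stable interval starts at $s=0$. In all cases $e'$ is strictly increasing on a stable interval.*

*Proof.* Along $q(s)$ define

$$Q=\frac q{s^2},\quad\lambda=\frac{sq'-q}{s^2},\quad\omega=\frac{\Delta s^2}{4BR^3},\quad\mu=\omega\lambda,\quad L=\frac{\lambda qs^2}{R^2}.$$

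Then $L$ has the sign of $\lambda$, $sR'/R=1+L$, and $U_{qq}=4B(1+\omega)>0$. Differentiating $U_q=0$ gives $Q+\lambda+\mu=2$. With a dot denoting $s\,d/ds$, it follows that

$$\dot Q=\lambda-Q,\qquad\dot\omega=-\omega(1+3L),\qquad(1+\omega)\dot\lambda=2-2\lambda+3\mu L,$$
$$\lambda\dot L=L\big[\dot\lambda+\lambda(1+\lambda/Q-2L)\big].\tag{10}$$

Because $U_q$ vanishes along the branch, $e''$ and $e'''$ are the second and third derivatives of $U$ along its tangent line. On that line $sq'-q$ is constant, and the second derivative of $-R$ is $(sq'-q)^2/R^3$. Therefore

$$\begin{aligned}e''&=2A+8B(1-q)-4Bs^2+4Bs^2(1+\omega)\mu\lambda\\&=1-\Delta q/R+4B(1-q-2s^2)+4Bs^2(1+\omega)\mu\lambda,\end{aligned}\tag{11}$$

$$e'''=12Bs\,\Phi,\qquad\Phi=2\mu-2-\mu\lambda(1+L).\tag{12}$$

With $Z=2+\mu(2+3L)$, Eq. (10) gives

$$\Phi+\dot\Phi=2+\mu\lambda\Big(4+8L+5L^2-\frac{L\lambda}Q\Big)-\frac{Z^2}{1+\omega}.\tag{13}$$

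*Case $B<0$.* Put $W=-\omega>1$. We show that $\dot\Phi>0$ at every zero of $\Phi$. Then $e''$ is strictly monotone, or first rises and then falls, which proves the claim.

At such a zero $\mu\lambda<0$, $W\mu\lambda=-\mu^2$ and $-\mu\lambda(1+L)=2-2\mu$. In Eq. (13), drop the positive term containing $Q$ and multiply by $W-1$. Using $4+8L+5L^2\ge4(1+L)^2$ gives

$$(W-1)\dot\Phi>4\big[3+L(\mu+2)+\mu^2L(1+L)\big].$$

For $L\ge0$ the bracket is positive, since $\mu^2+\mu+2>0$. For $-1\le L<0$ we have $0<\mu\le1$, and the bracket is at least $(1+L)(3+L)\ge0$.

For $L<-1$ write $L=-1-y$, $\lambda=-a$ and $j=ay$. Then

$$\mu=\frac2{2-j},\quad 0<j<2,\quad Z=\mu(1-j-3y),\quad Q=2-a(W-1)<2.$$

Insert $Z^2/(W-1)\ge-6jZ-9j^2(W-1)$ and $W=\mu/a$ in Eq. (13):

$$\frac{\dot\Phi}\mu\ge2-9j+15j^2-\tfrac92j^3+\frac{4j^2}a-a+\frac{a^2}2\ \ge\ \tfrac{39}{32}-7j+15j^2-\tfrac92j^3 .$$

The last step uses $4j^2/a\ge2j-a/4$ and $a^2/2-5a/4\ge-25/32$. For $j\le1$ the cubic is at least $\frac{39}{32}-7j+\frac{21}2j^2$, which has negative discriminant. For $1\le j<2$ it is positive because $15j-\frac92j^2>7$.

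*Case $B>0$.* A stable interval that does not start at $s=0$ starts at a point with $e''=0$ and $\Phi\ge0$. We show that there is at most one such point.

Suppose first that $\lambda\le0$, that is, $q\ge2s^2$. Then $\Phi\ge0$ forces $L<-1$, which means $q(q-2s^2)>(1+\omega)R^2$. This is equivalent to $\Delta/R<4B(1-2q)$, so $q<1/2$. Equation (11) now gives $e''>1+4B(1-q)(1-2q)>0$. The point must therefore have $\lambda>0$.

Since $\dot Q=-2$ at $Q=2$, the set $\lambda>0$ is a final segment of the window, and $\omega$ decreases on it. There $\Phi\ge0$ requires $\mu=(2-Q)\omega/(1+\omega)>1$. As $Q>1/s>1/2$, this implies $\omega>2$ and $Q<1$.

We claim that on the interval $\{\lambda>0,\ \omega>2\}$ the function

$$\Phi/\mu=2-\frac2{2-Q-\lambda}-\lambda-\lambda L$$

is strictly concave in $\ln s$. It suffices to show that $Q$, $\lambda$ and $\lambda L$ are strictly convex.

Put $\epsilon=1/(1+\omega)<1/3$, so that $\lambda=\epsilon(2-Q)<1/2<Q$. Define

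$$\gamma=\frac{Q-\lambda}{2-Q}>0,\qquad\nu=(1-\epsilon)(1+3L)>\tfrac23+2L .$$

By Eq. (10), $\alpha\equiv\dot\lambda/\lambda=\gamma+\nu$ and $\beta\equiv\dot L/L=\alpha+1+\lambda/Q-2L>1+\gamma$. Furthermore,

$$\dot\alpha=-\gamma-\gamma^2-\epsilon\alpha-\frac{\epsilon\nu^2}{1-\epsilon}+3(1-\epsilon)L\beta>-\gamma-\gamma^2-\frac\alpha3-\frac{\nu^2}2+2L\beta .$$

Also $\dot\beta>\dot\alpha-2L\beta$, because $\lambda/Q$ increases. Hence

$$\ddot Q=\alpha\lambda+Q-\lambda>0,\qquad\frac{\ddot\lambda}\lambda=\alpha^2+\dot\alpha>\gamma\big(2\nu-\tfrac43\big)+\nu\big(\tfrac\nu2-\tfrac13\big)>0,$$

$$\frac1{\lambda L}\frac{d^2(\lambda L)}{d(\ln s)^2}=(\alpha+\beta)^2+\dot\alpha+\dot\beta>(\alpha+\beta)^2-2\gamma-2\gamma^2-\tfrac23\alpha-\nu^2>0 .$$

The last inequality uses $\alpha^2\ge\gamma^2+\nu^2$, $\beta^2>2\gamma+\gamma^2$ and $\beta>1$.

Thus $\{\lambda>0,\ \Phi\ge0\}$ is an interval. On it $e''$ increases strictly and vanishes at most once. The zeros of the analytic function $e''$ are isolated, so $e'$ is strictly increasing on stable intervals.

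Finally, $Q<1$ gives $t=q/s<\min(s,\ 1/s+s/4)\le2/\sqrt3$, so $q/R>2$. Then $U_q=0$ gives $c=\Delta q/R+4B(s^2-q)>2\Delta$. For $c\le2\Delta$ the above interval is therefore empty. ∎

## IV. Single ion and cubic anisotropy

### A. Sequence of ground states

**Theorem 1.** *For every $\Delta>0$ and every $D$, the phases met with increasing $H$ form a subsequence of*

$$\begin{aligned}F<0:&\quad{\rm AF,\ BC1,\ SF,\ BC1,\ SF,\ PM},\\F>0:&\quad{\rm AF,\ BC2,\ BC2',\ SF,\ PM}.\end{aligned}$$

*Inside each phase the ground state is unique up to symmetry, depends continuously on $H$, and for SF and BC is given by Eq. (4) or (5). For $F<0$ and $D\le0$ the first BC1 entry can be omitted. For $F>0$ and $c\le2\Delta$ there is at most one BC2 phase. Both full sequences occur.*

*Proof.* A stable interval contains at most one solution of $e'=H$. Since $s$ is monotone in $H$, each stable interval contributes at most one phase, on which $s=(e')^{-1}(H)$ is continuous. The same holds for each SF segment outside the windows. Lemmas 1 and 2 give the number and order of these pieces. For $F<0$ and $D\le0$, Eqs. (8) and (9) exclude ground states in the first of two windows.

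*Six phases for $F<0$.* Take $F=-\eta/2$, $\Delta=\eta/4$ and $D=\frac12-\frac\eta4$, with small $\eta>0$. Then $U=s^2/2+\eta\tilde U$ with $\tilde U$ independent of $\eta$, so the windows do not depend on $\eta$.

There are two windows. Indeed $\delta>0$ and $g(1/2)>0$, while $G\le\eta(\frac14-2s+\frac72s^2)<0$ near $s=2/7$. For $0<H<2$ the ground state has $s=H+O(\sqrt\eta)$, so it visits both windows and both SF segments. For small $\eta$ also $U\ge\eta s/4$, so AF occurs at small fields. PM occurs at large fields.

*Five phases for $F>0$.* Take $D=0$ and $\Delta<1$, and let $t=(1-\Delta^2)^{-1/2}$. At $F=0$ the phases are AF, SF and PM. At $H=1/t$ all states $q=ts$ with $0\le s\le s_c=2(1-\Delta)t$ are degenerate.

Put $H=1/t+Fk$ and let $F\to0^+$. The ground states approach this line and minimize $\psi(s)-ks$ on it, where by Eq. (3)

$$\psi=\tfrac32\big[(s-t)^2-\sigma^2\big]^2+\text{affine function},\qquad\sigma^2=2t^2-\tfrac53 .$$

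We have $0<t-\sigma<t+\sigma<s_c$ exactly when

$$\Delta<(6-\sqrt{22})/7\approx0.187 .$$

As $k$ varies, the minimizer then runs through both outer parts of $(0,s_c)$ and skips $(t-\sigma,t+\sigma)$. For small $F>0$ there are thus two BC2 phases of the same symmetry, separated by a jump. ∎

At any parameters, the ground state is therefore the lowest of at most five states: AF, PM, one SF state and two BC states. First order boundaries follow by equating their energies.

### B. Order of the transitions

A continuous SF–BC transition can occur only at a root of $g$, where $q=1+w$, $s^2=4w$ and $R=1-w$. Define

$$\Omega=B(1-w)^3+\Delta w,\qquad\Theta=(2A-24Bw)\,\Omega+B\Delta(1-7w)^2 .\tag{14}$$

At such a root $U_{qq}=4\Omega/(1-w)^3$. Equation (11) gives $e''=\Theta/\Omega$, so the Hessian determinant of $U$ is $4\Theta/(1-w)^3$.

A continuous AF–BC transition requires $c>\Delta$. Indeed,

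$$U/s=ct-\Delta\sqrt{t^2-1}+(A+4B+2Bt^2)s-4Bts^2+Bs^3,\tag{15}$$

so for $c\le\Delta$ the AF state is unstable in any field. For $c>\Delta$ the implicit function theorem gives an analytic BC branch with energy $H_0s+\chi s^2+O(s^3)$, where

$$H_0=\sqrt{c^2-\Delta^2},\qquad\chi=A+4B+2Bc^2/H_0^2 .$$

**Theorem 2.** *Let $F<0$, or let $F>0$ and $c\le2\Delta$.*

*(a) Let $w=m^2\in(0,1)$ be a simple root of $g$. A continuous SF–BC transition occurs at $H=Km+4Bm^3$ if*

$$\Omega>0,\qquad\Theta>0,\qquad Kw+6Bw^2>\delta,\qquad K+2B(1+2m+3m^2)>0.\tag{16}$$

*(b) Let $c>\Delta$. A continuous AF–BC transition occurs at $H_0$ if $\chi>0$ and $\delta+Km^2+2Bm^4>2H_0m$ for all $0\le m\le1$.*

*In each case the transition does not occur if one of the inequalities is strictly reversed. For $F>0$ and $c>2\Delta$, the same holds with one added condition: the state must lie below the BC2 state of the other stable interval, if there is one.*

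*Proof.* If an inequality is strictly reversed, the state is not a local minimum or lies above an explicit competitor. For sufficiency we show that the state is the unique ground state.

(a) The Hessian is positive definite, so the state is the only SF local minimum. By Eq. (4) it lies below AF and PM. Since $\Omega>0$, $U$ is convex in $q$ for nearby $s$. The simple root is therefore the end of a window. At that end $e'\to H$ and $e''\to\Theta/\Omega>0$. By Lemma 2 and strict monotonicity of $e'$, this window contains no competitor.

It remains to treat $F<0$ with two windows. Then $g(1/7)\le0<\delta$, and $g$ is positive somewhere beyond $1/7$. By concavity our root has $w\ge1/7$ and belongs to the second window. We must exclude competitors with $X\le2/7$. If $D\le|B|/7$, they have $E\ge0$ by Eqs. (8) and (9), whereas $E_{\rm SF}<0$.

Otherwise put $\kappa=D-|B|/7>0$. Let an asterisk denote the SF state with $w=1/7$, and let $H_*$ be its field from Eq. (4). Consider

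$$\hat E=U-\kappa s^2-(H_*-2\kappa s_*)s .$$

This change leaves $G$ unaffected and replaces $D$ by $|B|/7$ in Eq. (8). It replaces $K$ by $K-4\kappa=\delta+2\Delta+\frac{18}7|B|$. Hence $\hat E$ is convex along the SF edge for $w\le1/7$, with minimum

$$\hat E_*=\tfrac67\big(\delta-\tfrac\Delta3-\tfrac27|B|\big)=\tfrac67\,g(1/7)\le0 .$$

Now minimize $\hat E$ over the region $X\le2/7$, in which $s\le s_*$.

- At an interior stationary point, $\hat E\ge0$ by Eq. (9).
- On $X=0$, $\hat E\ge\delta q\ge0$.
- On $X=2/7$ and on $Y=2$, $\hat E$ is at least its SF value at the same $s$, by Eq. (6).
- The remaining points of the edge $X=Y$ are not minimizers, since $U_q=-\infty$ there.

Thus $\hat E\ge\hat E_*$ throughout the region, which means $E\ge E_*+\kappa(s-s_*)^2$ at $H=H_*$. Our field satisfies $H\ge H_*$, because the SF energy is convex up to our root. Raising the field favors the larger $s$, so no BC state of the region is a ground state.

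(b) The hypothesis excludes SF and PM, and at $m=0$ it gives $\delta>0$. The first window therefore starts at $s=0$. So does its only stable interval, on which $e'>H_0$.

If $F<0$ and there is a second window, note that $\chi>0$ implies $D>5|B|$. Equation (15) then gives, at $H_0$,

$$E\ge s^2\Big[D-|B|\Big(3+\frac{(X+Y)^2}{2XY}-2(X+Y)+XY\Big)\Big].$$

The inner expression is convex in $Y$. It equals $5-4X+X^2$ at $Y=X$ and $1/X+X/4$ at $Y=2$. Both are below $5$ for $2/7\le X\le2$, so $E>0$ in the second window.

In both cases uniqueness implies continuity in $H$, and $s$ crosses the end of the window as $H$ crosses the stated field. For $F>0$ and $c>2\Delta$, Lemma 2 leaves only the additional competitor named in the theorem. ∎

Equality in Eq. (16) gives the multicritical lines. Tricritical points satisfy $g=\Theta=0$, which becomes a quadratic equation for $B$ after $A$ is eliminated. The last two equalities give the critical end points on the AF and PM boundaries, and they are linear in the couplings.

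### C. Special points for $D=0$ and $\Delta=0.8$

For $F<0$ write $f=-F$, so that $A=-B=2f$, $\delta=1/5$ and $K=\frac95+4f$. Define

$$f_0(w)=\frac{9w-1}{20(1-w)(6w-1)},$$
$$T(w)=5-87w+371w^2-381w^3-108w^4,\qquad C(m)=81m^4+18m^3-66m^2-2m+9 .$$

Let $w_T\approx0.2469$ be the root of $T$ in $(\frac16,\frac14)$, and let $m_C\approx0.6771$ be the larger positive root of $C$. Put $f_T=f_0(w_T)$ and $f_C=f_0(m_C^2)$.

**Theorem 3.** *There is a number $f_{TR}\approx0.581$ such that the ground states are those of Table II. The continuous SF–BC1 line is exactly the arc*

$$f=f_0(w),\qquad H=\sqrt w\,\big[\tfrac95+4f(1-2w)\big],\qquad w_T\le w\le m_C^2.\tag{17}$$

*The AF and PM phases never touch.*

| Range | Sequence ($\to$ continuous, $\Rightarrow$ first order) |
|---|---|
| $F\ge1/20$ | BC2 $\Rightarrow$ SF $\to$ PM |
| $0<F<1/20$ | AF $\to$ BC2 $\Rightarrow$ SF $\to$ PM |
| $0<f<9/100$ | AF $\Rightarrow$ SF $\to$ PM |
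| $9/100<f<3/20$ | AF $\Rightarrow$ SF $\Rightarrow$ PM |
| $3/20<f<f_C$ | AF $\Rightarrow$ SF $\to$ BC1 $\to$ SF $\Rightarrow$ PM |
| $f_C<f<f_T$ | AF $\Rightarrow$ SF $\to$ BC1 $\Rightarrow$ PM |
| $f_T<f<f_{TR}$ | AF $\Rightarrow$ SF $\Rightarrow$ BC1 $\Rightarrow$ PM |
| $f>f_{TR}$ | AF $\Rightarrow$ BC1 $\Rightarrow$ PM |

*Table II. Ground states with increasing field.*

*Proof. Positive $F$.* Here $c<2\Delta$ and $g=(1-9w)\big[2F+\frac1{5(1-w)}\big]$, so the window is $0<s<2/3$. At $w=1/9$ we have $\Omega>\Delta/9$ and $\Theta/\Omega<-6F+\frac23F<0$. The BC2 phase therefore ends with a jump.

For $F<1/20$, Theorem 2(b) applies, because $\chi>0$ and $\delta K=(\frac15-F)(\frac95-2F)>H_0^2$. For $F\ge1/20$ we have $c\le\Delta$, so AF is absent. The ground state is then BC2 for $H<1/3$, since reversing $v$ lowers the energy of any state with $u=v>H$.

At $H=\frac95+4F$, states with $s\le2/3$ have $U\ge-\frac43F$, hence $E\ge-\frac65-4F>E_{\rm PM}=-\frac85-8F$. The SF energy is strictly convex for $m\ge1/3$, so SF joins PM continuously at this field.

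*Negative $F$: AF and PM do not touch.* The two are degenerate only at $H=1$, since $E_{\rm PM}=2-2H$. The trial state $u=\sqrt{1-y^2}$, $v=0$ has

$$E=1-\Delta y+2fy^2(1-y^2)-H\sqrt{1-y^2}.\tag{18}$$

At $H=1$ this is at most $-\Delta y+(1+2f)y^2$, whose minimum is $-\Delta^2/(4+8f)$. Values of $s$ differ by at most $2$, so neither AF nor PM is a ground state for

$$|H-1|<\Delta^2/(8+16f).\tag{19}$$

*The reentrant line.* By Eqs. (8) and (9), a BC1 ground state has $X>3/10$. Its condition $G\ge0$ then implies $g(X/2)>0$. For $w\ge1/7$, $g(w)>0$ holds exactly when $w>1/6$ and $f>f_0(w)$. Since

$$f_0(w)-\frac3{20}=\frac{(3w-1)^2}{10(1-w)(6w-1)},$$

BC1 requires $f>3/20$. In that case $g$ has two simple roots $w_\pm$ with $\frac16<w_-<\frac13<w_+$.

Substituting $f=f_0(w)$ in Eq. (14) gives $\Theta=2fT(w)/[5(6w-1)]$, and $\Theta>0$ implies $\Omega>0$. The signs of $T$ at $w=0,\ \frac16,\ 0.24,\ \frac14,\ 0.48,\ \frac12$ are $+,-,-,+,+,-$. By Descartes' rule this locates all its positive roots.

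The last inequality of Eq. (16) becomes $C(m)<0$. The polynomial $C$ has at most two positive roots, and its signs at $m=0,\ 0.45,\ 0.68$ are $+,-,+$. Hence $C<0$ on $[0.45,m_C)$.

The third inequality reads $(9w-1)/5+4fw(1-3w)>0$. It is evident for $\frac16<w\le\frac13$. It also holds for $\frac13<w\le m_C^2$, where $f<0.17$ and $w<0.47$. Theorem 2(a) now gives Eq. (17), with the end points and $w=1/3$ included by continuity.

*The neighbor of PM.* For $f<f_C$ the preceding steps show that it is SF. The transition is continuous for $K+12B>0$, that is, $f<9/100$. For larger $f$, Eq. (4) gives a jump from the state $m_0$ defined by

$$f=\frac9{20m_0(3m_0+2)},\qquad H=\frac{9(1+m_0)^2}{5(3m_0+2)}.\tag{20}$$

For $f>f_C$ we have $m_0<m_C$, and this state is not a ground state:

- If $m_0\ge0.45$, then $g(m_0^2)$ has the sign of $-C(m_0)>0$.
- If $m_0\le0.2$, then $H<1$ and AF is lower.
- In between, Eq. (18) with $y=5/13$ gives $E-E_{\rm PM}=\frac{14H-17}{13}+\frac{7200}{28561}f$. Along Eq. (20) this is convex in $m_0$ and below $-0.015$ at both ends.

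So for $f>f_C$ the neighbor is BC1. The transition is of first order, because windows stay away from $s=2$.

*The neighbor of AF.* With $\rho=\sqrt{Y/X}$ we have

$$\frac Us=\varphi(\rho)+fh,\qquad\varphi=\frac\rho{10}+\frac9{10\rho},\qquad h=4t-(6+4t^2)s+8ts^2-2s^3\ge0 .$$

The AF phase ends at $H_{\rm AF}=\min U/s$, which lies in $[3/5,1)$. It ends with a jump, since no BC1 ground state has small $X$. Comparing the minimizers at two values of $f$ shows that $\varphi$ at the minimizer is nondecreasing in $f$.

An SF minimizer is the smaller root of $\delta=Kw-12fw^2$, so $m<1/3$. This equation also gives $\delta<mH_{\rm AF}$, so $m>1/5$. Hence $3<\rho=1/m<5$ and $\varphi<17/25$.

A BC1 minimizer has $X>3/10$, so $t<3/2$. It minimizes $h$ locally at fixed $t$, which gives

$$s=\frac{4t-\sqrt{10t^2-9}}3,\qquad h(t)=\frac4{27}\big[28t^3-27t-(10t^2-9)^{3/2}\big].\tag{21}$$

The SF state $m=\rho/9$ has the same $\varphi$ and has $h=2m(1-m^2)<2\rho/9$. Also $\rho=t+\sqrt{t^2-1}\le(8t-4)/3$. Minimality therefore requires

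$$28t^3-31t+2-(10t^2-9)^{3/2}<0 .$$

The left side is concave, since its second derivative is at most $(168-2\sqrt{9000})t$. It is positive at $t=7/6$ and at $t=3/2$. Hence $t<7/6$, $\rho<9/5$ and $\varphi>17/25$.

The neighbor of AF thus changes from SF to BC1 at most once. It does change, because the SF value of $U/s$ on $\frac15<m<\frac13$ exceeds $1$ for large $f$. This defines $f_{TR}$.

To locate it, note that stationarity in $t$ puts the AF–BC1 line on

$$f=\frac{\Delta t/\sqrt{t^2-1}-1}{4(1-2ts+2s^2)},\qquad H=t-\Delta\sqrt{t^2-1}+fh(t),$$

with $s$ from Eq. (21). This curve meets the line $E_{\rm SF}=0$ at $t\approx1.0415$, $f\approx0.581$, $H\approx0.895$. There $G\approx0.6$, $\omega\approx-7.5$ and $e''\approx2.5$. By Lemma 2 and Eq. (9) no other BC1 state competes, so this is the triple point. Theorem 1 now assembles Table II. ∎

| Point | Exact condition | $(F,H)$ | Table in Ref. [5] |
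|---|---|---|---|
| T1 | $K+12B=0$ | $(-9/100,\ 36/25)$ | $(-0.087747,\ 1.49)$ |
| Onset of BC1 | $w=1/3$ | $(-3/20,\ 2/\sqrt3)$ | not listed |
| CE1 | $C(m)=0$ | $(-0.1649,\ 1.256)$ | $(-0.164823,\ 1.26)$ |
| T2 | $T(w)=0$ | $(-0.1685,\ 1.064)$ | $(-0.167755,\ 1)$ |
| TR1 | AF, SF, BC1 degenerate | $(-0.581,\ 0.895)$ | $(-0.6,\ 1.6)$ |
| TR2 | does not exist | none | $(-12,\ 1)$ |

*Table III. Tricritical points (T), critical end point (CE) and triple points (TR) for $F<0$. Decimal entries in the third column are rounded solutions of the stated equations.*

By Eq. (19), the point listed as TR2 lies inside the BC1 phase. Equation (20) also shows that the transverse order parameter $\sqrt{1-m_0^2}$ vanishes at T1 as $(f-9/100)^{1/2}$, which is the exponent used for the fit in Ref. [5].

## V. Conclusion and outlook

We have determined the ground states of the classical antiferromagnet with exchange, single ion and cubic anisotropy for all couplings and all longitudinal fields. At most five states compete, and they are given by Eqs. (4) and (5) together with AF and PM. The classification includes two features not reported in Refs. [4,5]. For $F<0$ there can be two BC1 phases separated by an SF phase. For $F>0$ there can be a first order transition between two BC2 phases, even without single ion anisotropy.

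At $\Delta=0.8$ and $D=0$ the reentrant region is bounded by the explicit arc (17). The tricritical points and the critical end point proposed in Ref. [5] are confirmed and located exactly. The BC1 phase separates AF from PM however strong the negative cubic anisotropy becomes.

These results concern classical spins at $T=0$. Simulations indicate that BC1 order is lost at rather low temperature [4]. How the two biconical phases and the multicritical lines found here extend to $T>0$ remains open.
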